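# Failure of the Euler Limit and Anomalous Dissipation for Weak Solutions of the 2D Second-Grade Fluid Equations with Dirichlet Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-grade fluid equations depend on an elastic length $\alpha$ and a viscosity $\nu$. We study the limit $\alpha,\nu\to0$ in a planar domain with no-slip walls, in the setting used by Kato for the Navier–Stokes equations: weak solutions of finite energy, with data converging in the energy norm. There is no force, and our solutions satisfy the energy equality. We prove three results. First, if $\nu=\mathcal O(\alpha^{1+\varepsilon})$ for some $\varepsilon>0$, then every subsolution of the Euler equations with nonincreasing energy is a limit of such solutions. If also $\nu/\alpha^2\to\infty$, there are no other limits. Second, Kato's criterion holds when $\alpha=\mathcal O(\nu)$, which shows that the exponent in the first result is optimal. Finally, for $\nu=\mathcal O(\alpha^{1+\varepsilon})$, convergence to a given smooth Euler flow holds for all such solutions if and only if that flow vanishes on the boundary. When it does not, and $\nu\gtrsim\alpha^2$, the viscous dissipation can stay bounded away from zero.

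## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. The velocity of a second-grade fluid in $\Omega$ satisfies

$$
\partial_t(u-\alpha^2\Delta u)-\nu\Delta u+u\cdot\nabla(u-\alpha^2\Delta u)+\sum_{j=1}^2(u-\alpha^2\Delta u)_j\nabla u_j+\nabla p=0,\qquad \operatorname{div}u=0, \tag{1.1}
$$

together with $u=0$ on $\partial\Omega$. The associated energy equality is

$$
\|u(t)\|^2+\alpha^2\|\nabla u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\,ds=\|u(0)\|^2+\alpha^2\|\nabla u(0)\|^2, \tag{1.2}
$$

where $\|\cdot\|$ is the norm of $L^2(\Omega)$. The case $\alpha=0$ is the Navier–Stokes system, and the case $\nu=0$ is the Euler-$\alpha$ system. When both parameters vanish one expects the Euler equations

$$
\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=0,\qquad \operatorname{div}\bar u=0,\qquad \bar u\cdot\hat n=0\ \text{ on }\partial\Omega. \tag{1.3}
$$

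It is not known whether Navier–Stokes solutions converge to $\bar u$ as $\nu\to0$. Kato [12] considered weak solutions with data converging in $L^2$, and showed that convergence is equivalent to the vanishing of the dissipation in a layer of width $\nu$.

Lopes Filho, Nussenzveig Lopes, Titi and Zang [14] used (1.1) as a bridge between this problem and the Euler-$\alpha$ limit, which they had established in [13]. They worked with the strong solutions of [8], for data satisfying

$$
\|u^{\alpha,\nu}(0)-\bar u(0)\|+\alpha\|\nabla u^{\alpha,\nu}(0)\|\to0 \tag{1.4}
$$

and $\|u^{\alpha,\nu}(0)\|_{H^3}=\mathcal O(\alpha^{-3})$. They proved convergence for $\nu=\mathcal O(\alpha^2)$, and criteria of Kato type for $\alpha^2\ll\nu=\mathcal O(\alpha^{6/5})$ and for $\alpha=\mathcal O(\nu^{3/2})$.

Here we study (1.1) at the regularity used by Kato, that of the energy. We consider weak solutions in $C([0,T];H^1_0)$ which satisfy (1.2), and call them *energy solutions*. We determine what can happen to them in the range

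$$
\alpha\to0,\qquad 0\le\nu=\mathcal O(\alpha^{1+\varepsilon})\quad\text{for some }\varepsilon\in(0,1). \tag{1.5}
$$

This range contains the first two regimes of [14] and part of the region left open there. It allows $\alpha$ to be much smaller than the Prandtl thickness $\sqrt\nu$, and within an arbitrarily small power of Kato's thickness $\nu$.

There are three results.

- Theorem 1 states that under (1.5) every Euler subsolution with nonincreasing energy is a limit of energy solutions, and that these are all the limits if $\nu/\alpha^2\to\infty$. In that case the strong limits are exactly the weak Euler solutions in $C([0,T];L^2)$ with nonincreasing energy. The energy they lose is the limit of the viscous dissipation.
- Theorem 2 gives two sufficient conditions for convergence. One is Kato's criterion for $\alpha=\mathcal O(\nu)$, and it implies that Theorem 1 is false for $\varepsilon=0$.
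- Theorem 3 decides the convergence question under (1.5). Condition (1.4) forces convergence to a smooth Euler flow if and only if that flow does not slip. If it slips and $\nu\gtrsim\alpha^2$, there are energy solutions satisfying (1.4) with $\liminf\nu\int_0^T\|\nabla u^{\alpha,\nu}\|^2dt>0$.

These results do not settle the Navier–Stokes problem. The solutions we construct are weak, and we make no claim of non-convergence for the strong solutions of [14].

The construction has two stages. Oscillations at scales below $\alpha$ can supply any stress $R$ through the elastic terms of (1.1), at a cost in dissipation of order $\nu\alpha^{-2}\|R\|_{L^1}$. We therefore first need approximate Euler flows, smooth at scale $\alpha$, whose stress error and energy error are both $o(\alpha^{1-\varepsilon})$. Mollifying a flow of Hölder regularity $1/3$ would only give $\alpha^{2/3}$. We obtain the required accuracy by finitely many laminations with piecewise constant fields, which create no transport errors.

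We briefly review related work. Convergence of strong solutions of (1.1) is also known for Navier boundary conditions [6] and, in a smaller range of $\nu$, for $L^p$ vorticity [5]. Tahraoui [18] recently constructed measure-valued solutions of (1.1) with $H^1$ data, and proved that they converge to measure-valued Euler solutions when $\alpha^2\ll\nu$. Part (b) of Theorem 1 is a version of that result, and part (a) is a converse. Upper bounds on the separation between Navier–Stokes and Euler flows are given in [19].

Our method is convex integration, see [9, 17]. Buckmaster and Vicol [3] obtained Hölder Euler flows on the torus as limits of weak Navier–Stokes solutions, which are not known to have finite dissipation. Leray–Hopf solutions for strongly shear-thinning fluids were constructed in [4]. Three further sources are used below:

- Our second stage adapts the concentrated waves with transported phases which Beekie and Novack [2] introduced for Euler-$\alpha$.
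- The accuracy of our first stage corresponds to the regularity $H^{1/2-}$, reached on $\mathbb T^3$ by a different method in [15]. The idea of counting interfaces in a piecewise affine scheme comes from elasticity, see [16].
- The subsolution in Theorem 3 generalizes the expanding layer found in an annulus by Bardos, Székelyhidi and Wiedemann [1].

Section 2 contains the notation and the two stages of the construction. In Section 3 we state and prove the theorems and list some open questions.

## 2. Notations and preliminaries

Let $\mathcal V$ be the set of divergence-free fields in $C_c^\infty(\Omega)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $H_w$ for $H$ with the weak topology and $(\cdot,\cdot)$ for the $L^2$ product. Set
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_\delta=\{x\in\Omega:d<\delta\},\qquad \nabla^\perp=(-\partial_2,\partial_1).$$
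We fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Limits in $(\alpha,\nu)$ are taken along sequences.

For a symmetric matrix $M$, we denote its traceless part by $M^\circ$ and its operator norm by $|M|$. If $M$ is traceless, then $|M|^2=\frac12M:M$. If $M\ge0$, then $2|M^\circ|\le\operatorname{tr}M$. The smooth symmetric divergence-free tensors on $\overline\Omega$ are the Airy tensors $\nabla^\perp\nabla^\perp\Phi$. For a compactly supported field $f$ on $\mathbb R^2$, put

$$
\mathcal If=\operatorname{diag}\Big(\int_{-\infty}^{x_1}f_1,\ \int_{-\infty}^{x_2}f_2\Big),\qquad\text{so that}\qquad \operatorname{div}\mathcal If=f,\quad\|\mathcal If\|_{L^1(\Omega)}\le C\|f\|_{L^1(\mathbb R^2)}. \tag{2.1}
$$

With $(\nabla u)_{ij}=\partial_ju_i$, set $A(u)=\nabla u+\nabla u^T$, $Q(u)=\nabla u^T\nabla u-\nabla u\nabla u^T$, and

$$
S(u)=\nu A(u)+\alpha^2\Big(\partial_tA(u)+\sum_k\partial_k\big(u_kA(u)\big)+Q(u)\Big).
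$$

Up to a gradient, $\operatorname{div}S(u)$ equals $\nu\Delta u+\alpha^2(\partial_t\Delta u+u\cdot\nabla\Delta u+\sum_j\Delta u_j\nabla u_j)$. Thus (1.1) is the case $R=0$ of

$$
\partial_tu+\operatorname{div}\big(u\otimes u-S(u)+R\big)+\nabla p=0,\qquad\operatorname{div}u=0. \tag{2.2}
$$

An **energy solution** is a field $u\in C([0,T];V)$ which solves (2.2) with $R=0$ in distributions and satisfies (1.2) for every $t$. For smooth divergence-free $\phi$, compactly supported in $\Omega\times[0,T]$, it satisfies

$$
\begin{aligned}
\big[(u,\phi)+\alpha^2(\nabla u,\nabla\phi)\big]_0^t=\int_0^t\Big\{&(u,\partial_t\phi)+\alpha^2(\nabla u,\nabla\partial_t\phi)-\nu(\nabla u,\nabla\phi)\\
&+\big(u\otimes u-\alpha^2Q(u),\nabla\phi\big)+\alpha^2\big(A(u),u\cdot\nabla\nabla\phi\big)\Big\}\,ds.
\end{aligned} \tag{2.3}
$$

A **subsolution** $(v,E)$ consists of $v\in C([0,T];H_w)$ and a nonincreasing function $E$ on $[0,T]$ with the following property. There is a weak-$*$ measurable family $\mathcal R(t)$ of positive semidefinite matrix measures on $\Omega$ such that

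$$
\partial_tv+\operatorname{div}(v\otimes v+\mathcal R)+\nabla p=0,\qquad \|v(t)\|^2+\operatorname{tr}\mathcal R(t)(\Omega)\le E(t)\quad\text{for a.e. }t.
$$

For a vector field $U$ and a symmetric tensor $M$, define the *defect* and the *total energy* by

$$
R=(M-U\otimes U)^\circ,\qquad \mathcal H(t)=\int_\Omega\big(|U|^2+2|R|\big)\,dx. \tag{2.4}
$$

If $U\in C([0,T];H_w)$, $\partial_tU+\operatorname{div}M$ is a gradient, and $\mathcal H\le E$ with $E$ nonincreasing, then $(U,E)$ is a subsolution, with $\mathcal R=R+|R|I$.

We first reduce to smooth subsolutions.

**Lemma 1.** *Let $f\in C^\infty(\overline\Omega)$. Let $R$ be a finite traceless symmetric matrix measure on $\Omega$ such that $\operatorname{div}R-f$ is a gradient. For every $\eta>0$ there is a symmetric $\sigma\in C^\infty(\overline\Omega)$ with $\operatorname{div}\sigma=f$ and $\int_\Omega|\sigma^\circ|\le|R|(\Omega)+\eta$.*

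*Proof.* Extend $f$ smoothly with compact support. Let $m$ be the infimum of $\int_\Omega|\sigma^\circ|$ over $\sigma=\mathcal If+\nabla^\perp\nabla^\perp\Phi$, with $\Phi\in C^\infty(\overline\Omega)$. By the Hahn–Banach theorem, $m=\frac12\int_\Omega\mathcal If:Z$ for a traceless symmetric $Z$ with $|Z|\le1$ which annihilates all Airy tensors.

Extended by zero, $Z$ satisfies Saint-Venant's compatibility condition on $\mathbb R^2$. Hence $Z=\frac12A(\phi)$ with $\operatorname{div}\phi=0$. After subtracting a rigid motion, $\phi=0$ outside $\overline\Omega$. The mollifications of $\phi$ satisfy
$$|(\phi(x)-\phi(y))\cdot(x-y)|\le|x-y|^2.$$
Taking two exterior points $y$ in transversal directions gives $|\phi|\le Cd$. Thus $\phi=\nabla^\perp\psi$ with $|\psi|\le Cd^2$.

Let $\phi_\delta\in\mathcal V$ be a fine mollification of $\nabla^\perp((1-\chi(d/\delta))\psi)$. The tensors $Z_\delta=\frac12A(\phi_\delta)$ are uniformly bounded, converge to $Z$ in $L^1$, and satisfy $|Z_\delta|\le1$ outside $\Omega_{2\delta}$. Therefore

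$$
m=\lim_{\delta\to0}\frac12\int\mathcal If:Z_\delta=\lim_{\delta\to0}\frac12\int Z_\delta:dR\le|R|(\Omega)+C\lim_{\delta\to0}|R|(\Omega_{2\delta})=|R|(\Omega).\qquad\square
$$

We call $(v,M,E)$ a **smooth strict subsolution** if the following hold:

- $v$ and the symmetric tensor $M$ are smooth on $\overline\Omega\times[0,T]$, and $\partial_tv+\operatorname{div}M=0$;
- $v$ is divergence-free and compactly supported in $\Omega\times[0,T]$;
- $E$ is smooth, with $E'<0$ and $\mathcal H<E$ on $[0,T]$.

**Lemma 2.** *For every subsolution $(v,E)$ there are smooth strict subsolutions $(v^\eta,M^\eta,E^\eta)$, with $E^\eta$ uniformly bounded, such that $v^\eta\to v$ in $C([0,T];H_w)$ and $E^\eta\to E$ a.e. as $\eta\to0$. If $E$ is continuous, then $E^\eta\to E$ uniformly.*

*Proof.* Fix a probability density $k\in C_c^\infty(0,1)$ and put $\langle f\rangle(t)=\int f((1-\eta)t+\eta Ts)k(s)\,ds$. Define

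$$
\tilde v=(1-\eta)\langle v\rangle,\qquad \tilde M=(1-\eta)^2\langle v\otimes v+\mathcal R\rangle,\qquad E^\eta=\langle E\rangle+\eta(T+1-t).
$$

Then $\tilde v\in C^\infty([0,T];H)$ and $\partial_t\tilde v+\operatorname{div}\tilde M$ is a gradient. Jensen's inequality gives $\tilde M\ge\tilde v\otimes\tilde v$. Hence the total energy of $(\tilde v,\tilde M)$, computed with the total variation of the defect, is at most $\langle E\rangle$.

Choose an orthonormal basis of $H$ contained in $\mathcal V$, and let $v^\eta$ be the projection of $\tilde v$ on sufficiently many of its elements. It is as close to $\tilde v$ in $C^1([0,T];H)$ as we wish. Up to a gradient, the smooth field $f=-\partial_tv^\eta-\operatorname{div}(v^\eta\otimes v^\eta)$ is the divergence of the measure

$$
\big(\tilde M-v^\eta\otimes v^\eta+\mathcal I\,\partial_t(\tilde v-v^\eta)\big)^\circ,
$$

where we extend by zero before applying $\mathcal I$.

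By Lemma 1, for each $t_*$ there is a smooth $\sigma_*$ with $\operatorname{div}\sigma_*=f(t_*)$ and $\|v^\eta\|^2+2\int|\sigma_*^\circ|<E^\eta$ at $t_*$. For $t$ near $t_*$, the same holds for $\sigma_*+\mathcal I(f(t)-f(t_*))$, using a smooth extension of $f$. A partition of unity in time and convexity give a smooth $\sigma$ with these properties on $[0,T]$. Set $M^\eta=v^\eta\otimes v^\eta+\sigma$. The convergence statements follow from the definition of $\langle\cdot\rangle$. $\square$

We turn to the first stage. Fix a disc $\Omega'\supset\overline\Omega$. A **pair** $(U,M)$ is a bounded solution on $\Omega'\times\mathbb R$ of
$$\partial_tU+\operatorname{div}M=0,\qquad \operatorname{div}U=0,\qquad M=M^T.$$
Every $F(x,t)$ with bounded second derivatives generates the pair

$$
U[F]=\nabla^\perp\partial_1F,\qquad M[F]=\begin{pmatrix}2\partial_2\partial_tF&-\partial_1\partial_tF\\-\partial_1\partial_tF&0\end{pmatrix}. \tag{2.5}
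$$

To obtain piecewise constant pairs we use a box spline. In the variable $z=(x_1,x_2,t)$, let

$$
q_1=(0,0,1),\quad q_2=(0,1,1),\quad q_3=(1,0,0),\quad q_4=(1,1,2),\quad q_5=(1,-1,1).
$$

Any three of these vectors are independent. Let $B$ be the density of $\sum s_iq_i$, where the $s_i$ are independent and uniform on $[0,1]$. Let $\Gamma$ be the union of the planes $j+\operatorname{span}(q_a,q_b)$, with $j\in\mathbb Z^3$ and $a\neq b$. The components of $\mathbb R^3\setminus\Gamma$, called *chambers*, are translates of finitely many bounded convex polytopes.

By the standard theory of box splines [7, Chapter I], $B$ is of class $C^1$ and is a polynomial of degree at most two on each chamber. Its support is a union of closed chambers contained in $\{|z|<8\}$. We need three more facts.

**(B1)** If $p$ is a polynomial of degree at most two, then $\sum_jp(j)B(z-j)=p*B$, which has the same Hessian as $p$. Indeed, a nonzero vector is orthogonal to at most two of the $q_i$. So $\widehat B$ vanishes to third order on $2\pi\mathbb Z^3\setminus\{0\}$, and Poisson's formula applies.

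**(B2)** The function $\frac14\sum_j(-1)^{j_1}B(z-j)$ depends only on $z_1$, and its second derivative is $\pm1$. Indeed, $q_1,q_2$ generate the lattice $\{0\}\times\mathbb Z^2$. Summing over $j_2,j_3$ therefore gives the density of $s_3+s_4+s_5$, whose second derivative is $1,-2,1$ on consecutive unit intervals.

**(B3)** No plane of $\Gamma$ has the form $t=\mathrm{const}$, because only $q_3$ has zero time component. Each plane is thus a line in $\mathbb R^2$ moving with bounded speed.

For $\Sigma\subset\mathbb R^3$, put

$$
N_r(\Sigma)=\sup_t\big|\{x\in\Omega:\operatorname{dist}((x,t),\Sigma)\le r\}\big|.
$$

A pair belongs to the class $\mathcal P(\Lambda,\ell)$ if $|U|,|M|\le\Lambda$ and there is a family of disjoint open sets $K\subset\Omega\times\mathbb R$, called *cells*, such that:

- $(U,M)$ is constant on each cell, with $R\neq0$, and $R=0$ a.e. in the rest of $\Omega\times\mathbb R$;
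- every time slice of $\bigcup K$ has area at most $\Lambda\ell$;
- $N_r(\bigcup\partial K)\le\Lambda r$ for all $r>0$.

**Lemma 3.** *Let $(v,M,E)$ be a smooth strict subsolution and let $\eta>0$. There are $h,\Lambda>0$, a square $D\subset\Omega$, and a pair $(U_0,M_0)\in\mathcal P(\Lambda,1)$, locally constant outside $h\Gamma$, such that:*

1. *$|U_0-v|\le\eta$ for $t\in[0,T]$, and $U_0$ vanishes outside a fixed compact subset of $\Omega$;*
2. *the total energy $\mathcal H_0$ is Lipschitz, and $\mathcal H_0<E$ on $[0,T]$;*
3. *$(U_0,M_0)=0$ on $D\times\mathbb R$.*

*Proof.* Write $v=\nabla^\perp\psi$, extend $\psi$ to a function in $C_c^\infty(\Omega\times\mathbb R)$, and set $F=\int_{-\infty}^{x_1}\psi$. Then $v=U[F]$ and $M=M[F]+\nabla^\perp\nabla^\perp\Phi$ for some smooth $\Phi$, which we extend to a function in $C_c^\infty(\mathbb R^3)$.

Choose $x_*\in\Omega$ to the left of the support of $\psi$, so that $F=0$ near $\{x_*\}\times\mathbb R$. Subtract from $\Phi$ its first-order Taylor polynomial in $x$ at $x_*$, and multiply the result by $1-\chi(|x-x_*|/r)$. This changes $M$ by a bounded amount on a disc of radius $r$. For small $r$ we still have $\mathcal H<E$, and now $\Phi=0$ near $\{x_*\}\times\mathbb R$.

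Put $F_h=\sum_jF(hj)B(z/h-j)$, define $\Phi_h$ likewise, and set
$$U_0=U[F_h],\qquad M_0=M[F_h]+\nabla^\perp\nabla^\perp\Phi_h.$$
By (B1) and Taylor's formula, $(U_0,M_0)\to(v,M)$ uniformly as $h\to0$. If $\tilde B$ is the box spline obtained by omitting $q_3$, then

$$
\partial_1F_h=h^{-1}\sum_j\big(F(hj)-F(hj-hq_3)\big)\tilde B(z/h-j).
$$

So $U_0$ vanishes at distance greater than $Ch$ from the support of $\psi$.

Fix $h$ small. As cells, take the intersections with $\Omega\times\mathbb R$ of those chambers of $h\Gamma$ on which the defect is nonzero. The bound on $N_r$ and the Lipschitz continuity of $\mathcal H_0$ follow from (B3). $\square$

The next lemma is the main step. It confines the defect to a layer of any prescribed width $\rho$, with constants independent of $\rho$.

**Lemma 4.** *Let $(U,M)\in\mathcal P(\Lambda,\ell)$ and $0<\rho\le1$. There are $C=C(\Lambda)$ and a pair $(U',M')\in\mathcal P(C,\rho)$, equal to $(U,M)$ outside the cells and on $\Omega_{2\rho}\times\mathbb R$, such that:*

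1. *$U'-U=\nabla^\perp\psi$ with $|\psi|\le C\rho$;*
2. *$U'-U$ is locally constant outside a set $J$ with $N_r(J)\le C\ell r/\rho$ for $r\le\rho$;*
3. *the change $\vartheta(t)$ in total energy satisfies $|\vartheta|\le C\rho$ and $\operatorname{Lip}\vartheta\le C$.*

*Proof.* Let $K$ be a cell, with velocity $U_K$ and defect $R_K$. Choose a rotation $O$ such that
$$R_K=a^2(Oe_2\otimes Oe_2)^\circ,\qquad a^2=2|R_K|.$$
Use the coordinates $z=(O^T(x-tU_K),t)$. This change of variables preserves volume and distances within a time slice, and it is bi-Lipschitz with constant $C$.

Let $I_K$ be the set of $j\in\mathbb Z^3$ for which $\{|z-\rho j|\le10\rho\}\subset K$. Put

$$
F_K=\frac{a\rho^2}4\sum_{j\in I_K}(-1)^{j_1}B(z/\rho-j),\qquad w=O\,U[F_K],\qquad m=O\,M[F_K]\,O^T,
$$

with (2.5) computed in the coordinates $z$. Then $(\partial_t+U_K\cdot\nabla)w+\operatorname{div}m=0$. We therefore obtain a new pair by adding

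$$
\big(w,\ m+U_K\otimes w+w\otimes U_K\big)
$$

in each cell. The added terms are bounded by $C$, vanish on $\Omega_{2\rho}\times\mathbb R$, and satisfy (1). The new defect in $K$ is $R'=R_K+(m-w\otimes w)^\circ$. By (B2), at points of $K$ farther than $C\rho$ from $\partial K$ we have

$$
m=0,\qquad w=\pm aOe_2,\qquad R'=0. \tag{2.6}
$$

*Counting.* Let $Y_K\subset K$ be the union of the supports of the splines used in $F_K$. It consists of rescaled chambers, which we call *tiles*. The tiles of all cells are pairwise disjoint. Each has diameter at most $C\rho$ and volume at least $\rho^3/C$, so the family is locally finite. The new pair is constant on each tile. By (B3), a tile $\omega$ and its time slices $\omega_t$ satisfy

$$
|\omega_t|\le C\rho^2,\qquad \operatorname{Lip}_t|\omega_t|\le C\rho,\qquad N_r(\partial\omega)\le C\rho r\quad(r\le\rho). \tag{2.7}
$$

Call a tile *outer* if it lies within distance $C\rho$ of the boundary of its cell. Take $C$ so large that every other tile satisfies (2.6) and does not touch $\partial Y_K$.

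Consider a slab $|t-t_*|\le\rho$. The tiles meeting it have total volume at most $C\ell\rho$. The outer tiles meeting it have total volume at most $C\rho N_{C\rho}(\bigcup\partial K)\le C\rho^2$. Hence

$$
\text{the slab meets at most } C\ell\rho^{-2}\text{ tiles, and at most } C\rho^{-1}\text{ outer tiles.} \tag{2.8}
$$

Let $J$ be the union of the boundaries of all tiles. Then (2.7) and (2.8) give (2).

*The new cells.* These are the sets $K\setminus Y_K$ and the outer tiles on which $R'\ne0$. All lie within distance $C\rho$ of $\bigcup\partial K$. This gives the bound $C\rho$ on the area of their slices, and the required bound on $N_r$ for $r\ge\rho$. Their boundaries are contained in $\bigcup\partial K$ and the boundaries of the outer tiles. So (2.7) and (2.8) give the bound on $N_r$ for $r\le\rho$.

*The energy.* In each cell, $\int w\,dx=0$ at every time, so the cross term $2U_K\cdot w$ does not contribute. Thus

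$$
\vartheta(t)=\sum_\omega\big(|w|^2+2|R'|-2|R_K|\big)\big|_\omega\ |\omega_t|.
$$

The coefficients are bounded, and by (2.6) they vanish except on outer tiles. Now (3) follows from (2.7) and (2.8). $\square$

The fluctuation $\vartheta$ can be compensated exactly.

**Lemma 5.** *Let $0<\rho\le1$, and let $(U,M)\in\mathcal P(\Lambda,\rho)$ vanish on $D\times\mathbb R$ for a square $D\subset\Omega$. Let $f:\mathbb R\to[\rho/\Lambda,\Lambda\rho]$ satisfy $\operatorname{Lip}f\le\Lambda$. By changing $M$ in $D\times\mathbb R$ only, one obtains a pair in $\mathcal P(C,\rho)$ with total energy $\mathcal H+f$, where $C=C(\Lambda,D)$.*

*Proof.* Let $\Phi$ be a nonzero time slice of $B$, and put $\sigma=\nabla^\perp\nabla^\perp\Phi$. This tensor is divergence-free and compactly supported. It is piecewise constant on finitely many polygons, and $m_0=2\int|\sigma^\circ|>0$.

Place $n=\lceil1/\rho\rceil$ equally spaced points $x_i$ on a fixed segment in the interior of $D$. Add to $M$ the tensor

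$$
b\sum_{i=1}^n\sigma\Big(\frac{x-x_i}{s(t)}\Big),\qquad s(t)=c\sqrt{\rho f(t)},\qquad b=\frac1{m_0c^2n\rho}.
$$

For small $c=c(\Lambda,D)$ the terms have disjoint supports in $D$. The total energy then increases by $bnm_0s^2=f$. Moreover $b\le C$, $s\le C\rho$ and $\operatorname{Lip}s\le C$.

The added cells are swept out by at most $C/\rho$ polygons of diameter at most $C\rho$. Their sides move with bounded speed, and they stay within $C\rho$ of the segment. This gives the required bounds on the slices and on $N_r$. $\square$

**Proposition 1.** *Let $(v,M,E)$ and $U_0$ be as in Lemma 3, and let $k\ge2$ be an integer. For small $\alpha$ and $0\le\nu\le\alpha$, there is a smooth solution $(u_\alpha,R_\alpha)$ of (2.2) on $\overline\Omega\times[0,T]$, with $R_\alpha$ symmetric and traceless and $u_\alpha$ compactly supported in $\Omega\times[0,T]$, such that*

$$
\int_\Omega|R_\alpha|\,dx+\alpha^2\|\nabla u_\alpha\|^2+\big|\|u_\alpha\|^2-E-c_\alpha\big|\le C\alpha^{1-1/k}\quad\text{on }[0,T]. \tag{2.9}
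$$

*Here $C$ is independent of $\alpha$ and $\nu$, and the $c_\alpha$ are constants tending to $0$. Moreover, $u_\alpha\to U_0$ in $C([0,T];H_w)$.*

*Proof.* Put $\rho_j=\alpha^{j/k}$, and choose disjoint squares $D_0,\dots,D_k\subset D$. Apply Lemma 5 in $D_0$, with $\rho=1$ and $f=E-\mathcal H_0$ extended by constants outside $[0,T]$. The total energy becomes $E$ on $[0,T]$.

For $j=1,\dots,k$, apply Lemma 4 with $\ell=\rho_{j-1}$ and $\rho=\rho_j$. This changes the energy by some $\vartheta_j$ with $|\vartheta_j|\le C_j\rho_j$. Then apply Lemma 5 in $D_j$ with $f=2C_j\rho_j-\vartheta_j$.

The number of steps is fixed, so all constants are independent of $\alpha$. We reach a pair $(U,M)\in\mathcal P(C,\alpha)$ with total energy $E+c_\alpha$, where $c_\alpha=\sum_{j\ge1}2C_j\rho_j$. Its defect has $L^1$ norm at most $C\alpha$. Hence
$$\|U\|^2=E+c_\alpha+\mathcal O(\alpha),\qquad U-U_0=\nabla^\perp\psi\ \text{ with }\ |\psi|\le C\alpha^{1/k}.$$

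Let $u_\alpha$ and $M_\alpha$ be the space-time mollifications of $U$ and $M$ at radius $\alpha$. Since $U=0$ in $\Omega_{2\alpha}$ and outside $\Omega$, the field $u_\alpha$ has compact support. Equation (2.2) holds with
$$R_\alpha=\big(M_\alpha-u_\alpha\otimes u_\alpha+S(u_\alpha)\big)^\circ.$$
Derivatives of $u_\alpha$ of order $i$ are bounded by $C\alpha^{-i}$, and $\nu\le\alpha$. Thus $|R_\alpha|+\alpha|\nabla u_\alpha|\le C$.

Let $\Sigma$ be the union of $\partial\Omega\times\mathbb R$, the mesh $h\Gamma$, the $k$ sets $J$ from Lemma 4, and the final cells. Since $\rho_{j-1}/\rho_j=\alpha^{-1/k}$, we have $N_\alpha(\Sigma)\le C\alpha^{1-1/k}$. On a ball of radius $\alpha$ in $\Omega\times\mathbb R$ which misses $\Sigma$, the field $U$ is constant and the defect is zero. At its center we therefore have $u_\alpha=U$, $\nabla u_\alpha=0$ and $R_\alpha=0$.

This proves (2.9), and also $\sup_t\|u_\alpha-U\|\to0$. The weak convergence follows from the bound on $\psi$. $\square$

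The second stage removes $R$ at fixed $\alpha>0$ and $\nu\ge0$. Put $\kappa=\nu/\alpha^2$. Given a number $E_*$ and a field $u$, define the *energy gap* $e(t)$ by

$$
y(t)+2\kappa\int_0^ty\,ds=E_*-\|u(t)\|^2,\qquad e=y-\alpha^2\|\nabla u\|^2. \tag{2.10}
$$

Thus $e\equiv0$ means that (1.2) holds with initial energy $E_*$. The solution of $y+2\kappa\int_0^ty=g$ is $y=g-2\kappa\int_0^t\exp(-2\kappa(t-s))g(s)\,ds$. Consequently

$$
\sup|y|\le2\sup|g|. \tag{2.11}
$$

**Proposition 2.** *Let $(u,R)$ be a smooth solution of (2.2) on $\overline\Omega\times[0,T]$, with $R$ symmetric and traceless and $u$ compactly supported in $\Omega\times[0,T]$. Assume that $e>3\int_\Omega|R|\,dx$ on $[0,T]$. Then $u$ is a uniform limit of energy solutions with initial energy $E_*$.*

*Proof.* We show that for every small $\eta>0$ there is another smooth solution $(u+w,\tilde R)$ of the same kind, with energy gap $\tilde e$, such that on $[0,T]$

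$$
|w|\le\eta,\qquad\alpha^2\|\nabla w\|^2\le e,\qquad|\tilde e-\eta|\le\eta/4,\qquad\int_\Omega|\tilde R|\,dx<\eta/4. \tag{2.12}
$$

This suffices. The new solution again satisfies the hypothesis, so we can iterate with parameters $\eta_n\le4^{-n}\eta$. The increments are summable uniformly and in $C([0,T];V)$, while the stresses and the gaps tend to zero. The limit is an energy solution.

*Amplitudes.* Take $\eta$ with $e-\eta>3\int|R|$. Choose a nonzero $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\int(1-\zeta^2)|R|\le\eta/8$. For small $\eta'>0$ there is a smooth $\beta(t)>0$ such that

$$
\varrho=3(|R|^2+\eta')^{1/2}+\beta(t)\qquad\text{satisfies}\qquad\int_\Omega\zeta^2\varrho\,dx=e-\eta.
$$

Choose smooth functions $\theta_l(t)$ with $\sum_l\theta_l^2=1$ on $[0,T]$. Their supports are short intervals, containing points $t_l$, and only consecutive ones overlap.

Let $D_t=\partial_t+u\cdot\nabla$, with $u$ extended by zero. For $i=(l,m)$ and $m=0,1,2$, solve
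$$D_t\phi_i=0,\qquad \phi_i(x,t_l)=n_i\cdot x,$$
where $n_i$ is the unit vector of angle $l\pi/6+m\pi/3$. If the intervals are short enough, $\xi_i=\nabla\phi_i$ is uniformly close to $n_i$ on the support of $\theta_l$. In particular, the gradients in use at any time, at most six, are pairwise transversal.

Put $\Pi_i=I-2\xi_i\otimes\xi_i/|\xi_i|^2$. For fixed $l$, these three matrices are close to the vertices of an equilateral triangle inscribed in the unit circle of the plane of traceless symmetric matrices. That triangle contains the disc of radius $1/2$, and $|R/\varrho|\le1/3$. So $R/\varrho$ has smooth positive barycentric coordinates $\gamma_i$ with respect to the $\Pi_i$. The amplitudes $a_i=\zeta\theta_l(\varrho\gamma_i)^{1/2}$ satisfy

$$
\sum_ia_i^2=\zeta^2\varrho,\qquad\sum_ia_i^2\Pi_i=\zeta^2R. \tag{2.13}
$$

*Waves.* Fix $G_0\in C_c^\infty(0,1)$ with $\int(G_0'')^2=1$. For $0<\mu<1$, let $G$ be the $1$-periodic extension of $\mu^{3/2}G_0(s/\mu)$, and put $g=G''$. Over one period,

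$$
\int g^2=1,\qquad\int|g|\le C\mu^{1/2},\qquad\int|G'|\cdot\int|G'''|\le C\mu. \tag{2.14}
$$

Let $P$ be periodic with $P''=g^2-1$. For large $\lambda$ define

$$
w=\sum_iw_i,\qquad w_i=\nabla^\perp\Big(\frac{a_iG(\lambda\phi_i)}{\alpha\lambda^2|\xi_i|^2}\Big),\qquad\Phi=\sum_i\frac{2a_i^2P(\lambda\phi_i)}{\lambda^2|\xi_i|^2}.
$$

Then $u+w$ solves (2.2) with

$$
\tilde R=\Big(R+S(u+w)-S(u)+\nabla^\perp\nabla^\perp\Phi-w\otimes w-\mathcal I(D_tw+w\cdot\nabla u)\Big)^\circ.
$$

*The new stress.* Below, $C$ is independent of $\mu$ and $\lambda$, while terms $\mathcal O(\lambda^{-1})$ may depend on $\mu$. Sums run over the indices in use at time $t$, and $g_i=g(\lambda\phi_i)$.

Since $D_t\phi_i=0$, both $w$ and $D_tw$ are $\mathcal O(\lambda^{-1})$. So are the last two terms of $\tilde R$. Next,

$$
\nabla w_i=\frac{a_ig_i}{\alpha}\,\frac{\xi_i^\perp\otimes\xi_i}{|\xi_i|^2}+\mathcal O(\lambda^{-1}),\qquad(\nabla^\perp\nabla^\perp\Phi)^\circ=\sum_ia_i^2(g_i^2-1)\Pi_i+\mathcal O(\lambda^{-1}). \tag{2.15}
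$$

The part of $S(u+w)-S(u)$ which is linear in $w$ is

$$
\nu A(w)+\alpha^2\big(D_tA(w)+w\cdot\nabla A(u)+Q(u+w)-Q(u)-Q(w)\big).
$$

Using $D_t\phi_i=0$ again, it is bounded by $C\sum|g_i|+\mathcal O(\lambda^{-1})$.

The quadratic part is $\alpha^2(w\cdot\nabla A(w)+Q(w))$. Because $\xi_i^\perp\cdot\xi_i=0$, we have $w_i\cdot\nabla A(w_i)=\mathcal O(\lambda^{-1})$. By (2.15),
$$\alpha^2Q(w_i)=-a_i^2g_i^2\Pi_i+\mathcal O(\lambda^{-1}).$$
The interactions between different waves are bounded by $C\sum_{i\ne j}\Psi(\lambda\phi_i,\lambda\phi_j)+\mathcal O(\lambda^{-1})$, where
$$\Psi(s,s')=|g(s)g(s')|+|G'(s)G'''(s')|.$$
Adding these terms and using (2.13), we obtain

$$
|\tilde R|\le(1-\zeta^2)|R|+C\sum_i|g_i|+C\sum_{i\ne j}\Psi(\lambda\phi_i,\lambda\phi_j)+\mathcal O(\lambda^{-1}).
$$

Let $\Theta$ be continuous and $\mathbb Z^2$-periodic, and let $c(x,t)$ be smooth with compact support. For $i\neq j$ we have, uniformly on the common time interval,

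$$
\int c\,\Theta(\lambda\phi_i,\lambda\phi_j)\,dx\ \longrightarrow\ \int c\,dx\int_{[0,1]^2}\Theta\qquad(\lambda\to\infty). \tag{2.16}
$$

For trigonometric polynomials this follows by integration by parts, since $\xi_i$ and $\xi_j$ are transversal. The general case follows by uniform approximation. From (2.14) and (2.16) we conclude that

$$
\limsup_{\lambda\to\infty}\ \sup_t\int_\Omega|\tilde R|\,dx\le\eta/8+C\mu^{1/2}.
$$

*The new gap.* In the same way, (2.13)–(2.16) give

$$
\limsup_{\lambda\to\infty}\ \sup_t\big|\alpha^2\|\nabla w\|^2-(e-\eta)\big|\le C\mu.
$$

As $\lambda\to\infty$, we have $(\nabla u,\nabla w)=-(\Delta u,w)\to0$. By (2.11), the change in $y$ also tends to zero. Hence $\tilde e=e-\alpha^2\|\nabla w\|^2+o(1)$ uniformly. Choosing $\mu$ small and then $\lambda$ large gives (2.12). $\square$

## 3. Main results

Our first result describes the possible limits of energy solutions.

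**Theorem 1.** *Let $(\alpha,\nu)$ satisfy (1.5).*

*(a) For every subsolution $(v,E)$ there are energy solutions $u^{\alpha,\nu}$, with bounded initial energy and $\alpha\|\nabla u^{\alpha,\nu}(0)\|\to0$, such that*

$$
u^{\alpha,\nu}\to v\ \text{ in }C([0,T];H_w),\qquad\|u^{\alpha,\nu}(t)\|^2\to E(t)\ \text{ for a.e. }t. \tag{3.1}
$$

*If $E$ is continuous, the second convergence is uniform. In that case, with $\kappa=\nu/\alpha^2$,*

$$
2\nu\int_0^t\|\nabla u^{\alpha,\nu}\|^2ds=\int_0^t2\kappa\exp(-2\kappa(t-s))\big(E(0)-E(s)\big)\,ds+o(1). \tag{3.2}
$$

*(b) Assume in addition that $\nu/\alpha^2\to\infty$. Then every sequence of energy solutions with bounded initial energy has a subsequence satisfying (3.1) for some subsolution $(v,E)$.*

**Remark 1.** Let $v\in C([0,T];H)$ be a weak Euler solution with nonincreasing energy, and take $E=\|v\|^2$. The convergence in (a) is then strong in $C([0,T];L^2)$. If $\nu/\alpha^2\to\infty$, formula (3.2) becomes

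$$
2\nu\int_0^t\|\nabla u^{\alpha,\nu}\|^2ds\to\|v(0)\|^2-\|v(t)\|^2.
$$

In this regime the proof of (b) shows that every strong limit in $C([0,T];L^2)$ of a sequence with bounded energy is such a solution.

*Proof.* (a) First let $(v,M,E)$ be a smooth strict subsolution, with $E'\le-c<0$. Fix $k>1/\varepsilon$ and take $(u_\alpha,R_\alpha)$ from Proposition 1. Set

$$
E_*=E(0)+c_\alpha+\alpha^{1-\varepsilon}.
$$

By (2.9) and (2.11), the function $y$ in (2.10) equals $y_0+\mathcal O(\alpha^{1-1/k})$, where

$$
y_0'+2\kappa y_0=-E'\ge c,\qquad y_0(0)=\alpha^{1-\varepsilon}.
$$

Hypothesis (1.5) says that $\kappa\le C\alpha^{\varepsilon-1}$. Therefore $y_0\ge\min\{\alpha^{1-\varepsilon},c/(2\kappa)\}\ge c'\alpha^{1-\varepsilon}$. Using (2.9) again, for small $\alpha$ we obtain

$$
e\ge c'\alpha^{1-\varepsilon}-C\alpha^{1-1/k}>3\int_\Omega|R_\alpha|\,dx.
$$

Proposition 2 now gives an energy solution $u^{\alpha,\nu}$ with initial energy $E_*$ and $|u^{\alpha,\nu}-u_\alpha|\le\alpha$. These solutions converge to $U_0$ in $C([0,T];H_w)$, and $\|u^{\alpha,\nu}\|^2\to E$ uniformly. Moreover,
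$$\alpha^2\|\nabla u^{\alpha,\nu}(0)\|^2=E_*-\|u^{\alpha,\nu}(0)\|^2\to0.$$

By Lemma 3, $U_0$ can be taken arbitrarily close to $v$. By Lemma 2, every subsolution is a limit of smooth strict ones. Since $H_w$ is metrizable on bounded sets, a diagonal argument gives (3.1), with uniform convergence of the norms when $E$ is continuous.

In that case, let $\mathcal D(t)$ be the left side of (3.2). By (1.2),

$$
\mathcal D'=2\kappa\alpha^2\|\nabla u^{\alpha,\nu}\|^2=2\kappa\big(E(0)-E(t)+o(1)-\mathcal D\big),
$$

where $o(1)$ is uniform in $t$. Integrating gives (3.2).

(b) Write $u=u^{\alpha,\nu}$. By Helly's theorem, the nonincreasing functions $\|u\|^2+\alpha^2\|\nabla u\|^2$ converge pointwise, along a subsequence, to a nonincreasing $E$. By (1.2),
$$\alpha^2\int_0^T\|\nabla u\|^2dt\le C\alpha^2/\nu\to0.$$
Hence $S(u)\to0$ in distributions, and $\|u\|^2\to E$ a.e. along a further subsequence.

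For $\phi\in\mathcal V$, (2.3) shows that $(u,\phi)$ is uniformly Lipschitz in time up to an error $\mathcal O(\alpha)$. So we may assume that $u\to v$ in $C([0,T];H_w)$. We may also assume that $u\otimes u\to v\otimes v+\mathcal R$ weak-$*$ as measures. By convexity $\mathcal R\ge0$, and $\|v\|^2+\operatorname{tr}\mathcal R(\Omega)\le E$ a.e. Thus $(v,E)$ is a subsolution. $\square$

We next give sufficient conditions for convergence. The proof is Kato's argument [12], applied to (2.3).

**Theorem 2.** *Let $\bar u\in C^\infty(\overline\Omega\times[0,T])$ solve (1.3). Let $\alpha,\nu\to0$, and let $u^{\alpha,\nu}$ be energy solutions satisfying (1.4).*

*(a) If $\bar u=0$ on $\partial\Omega\times[0,T]$, then $u^{\alpha,\nu}\to\bar u$ in $C([0,T];L^2)$.*

*(b) If $\alpha=\mathcal O(\nu)$, then $u^{\alpha,\nu}\to\bar u$ in $C([0,T];L^2)$ if and only if*
$$\nu\int_0^T\int_{\Omega_\nu}|\nabla u^{\alpha,\nu}|^2dx\,dt\to0.$$

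*Proof.* Write $u=u^{\alpha,\nu}$, and $\bar u=\nabla^\perp\bar\psi$ with $\bar\psi=0$ on $\partial\Omega$. Let $u_b=\nabla^\perp(\chi(d/\delta)\bar\psi)$. It is supported in $\overline{\Omega_\delta}$, and

$$
|\partial_t^l\nabla^ju_b|\le Cb\,\delta^{-j}\qquad(l\le1,\ j\le2).
$$

Here $b=1$ in general, and $b=\delta$ in case (a).

Use $\phi=\bar u-u_b$ in (2.3). By (1.3),
$$(u,\partial_t\bar u)+(u\otimes u,\nabla\bar u)=\big((u-\bar u)\otimes(u-\bar u),\nabla\bar u\big).$$
By (1.2), the terms which contain $\bar u$ and a factor $\alpha^2$ or $\nu$ are bounded by $C(\alpha+\sqrt\nu)+C\alpha^2\int_0^t\|\nabla u\|^2$.

Put $X=\int_0^T\int_{\Omega_\delta}|\nabla u|^2$. Poincaré's inequality gives $\|u\|_{L^2(\Omega_\delta)}\le C\delta\|\nabla u\|_{L^2(\Omega_\delta)}$. The terms containing $u_b$ are therefore bounded by

$$
r=Cb\Big(\delta^{1/2}+\alpha\delta^{-1/2}+\nu\delta^{-1/2}X^{1/2}+(\delta+\alpha^2\delta^{-1})X\Big).
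$$

We combine this with (1.2) and the conservation of $\|\bar u\|$. The function $W=\|u-\bar u\|^2+\alpha^2\|\nabla u\|^2$ then satisfies

$$
W(t)\le W(0)+C\int_0^tW\,ds+C(\alpha+\sqrt\nu)+2r.
$$

In case (a), $r\to0$ as $\delta\to0$ with $\alpha$ and $\nu$ fixed, because $X\to0$. In case (b), take $\delta=\nu$; then $r\to0$ if $\nu X\to0$. Gronwall's lemma gives convergence in both cases. The converse in (b) follows from (1.2) and (1.4). $\square$

Our last result shows that, in the range (1.5), the condition in Theorem 2(a) is also necessary.

**Theorem 3.** *Let $\bar u\in C^\infty(\overline\Omega\times[0,T])$ solve (1.3), and let $(\alpha,\nu)$ satisfy (1.5). The following are equivalent.*

1. *Every sequence of energy solutions satisfying (1.4) converges to $\bar u$ in $C([0,T];L^2)$.*
2. *$\bar u=0$ on $\partial\Omega\times[0,T]$.*

*More precisely, suppose that $\bar u(t_0)\not\equiv0$ on $\partial\Omega$ for some $t_0\in[0,T)$. Then there are energy solutions satisfying (1.4) which converge in $C([0,T];H_w)$ to a field $v$ with $v(t)\ne\bar u(t)$ for all $t>t_0$. If $\liminf\nu/\alpha^2>0$, they can be chosen so that*

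$$
\liminf\ \nu\int_0^T\|\nabla u^{\alpha,\nu}\|^2dt>0. \tag{3.3}
$$

*Alternatively, they can be chosen so that $\nu\int_0^T\|\nabla u^{\alpha,\nu}\|^2dt\to0$.*

**Remark 2.** By Theorem 2(b), the last alternative is impossible when $\alpha=\mathcal O(\nu)$. The proof below derives it from Theorem 1(a) alone. Hence Theorem 1(a) is false for $\nu=\alpha$, and the exponent $1$ in (1.5) is optimal for that theorem.

*Proof.* Theorem 2(a) shows that (2) implies (1). If (2) fails, a time $t_0$ as above exists by continuity. We construct a subsolution which draws energy from a layer growing out of the wall.

Near $\partial\Omega$, let $\tau=\nabla^\perp d$. Let $g(\cdot,t)$ be the harmonic function equal to $\bar u\cdot\tau$ on $\partial\Omega$. Then $\nabla^\perp g$ is a gradient, and $m=\int_{\partial\Omega}g(t_0)^2>0$.

Let $\theta\in(0,1)$. For $t$ slightly larger than $t_0$, put $\delta=\theta(t-t_0)$ and $s=d/\delta$. Define

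$$
w=\nabla^\perp\big(\delta g\,(1-\chi(s))\big)=\delta\nabla^\perp g+w_b,\qquad w_b=-g\chi'(s)\tau-\delta\chi(s)\nabla^\perp g.
$$

The stream function of $w$ vanishes on $\partial\Omega$, so $w\in H$. Below, $C$ is independent of $\theta$, and $o(\cdot)$ refers to $t\downarrow t_0$ with $\theta$ fixed. Since $\bar u$ is orthogonal to gradients,

$$
(\bar u,w)=(\bar u,w_b)=m\delta+o(\delta),\qquad\|w\|^2\le C\delta. \tag{3.4}
$$

The only unbounded term in $\partial_tw$ is $\theta\delta^{-1}g\,s\chi''(s)\tau$. To cancel it, introduce the tensor

$$
\sigma=g\,\Big(\int_s^\infty r\chi''(r)\,dr\Big)(\tau\otimes\nabla d+\nabla d\otimes\tau).
$$

It is supported in $\overline{\Omega_\delta}$, and $\|\sigma\|_{L^1}\le C\delta$. The field $\partial_tw_b+\theta\operatorname{div}\sigma$ is bounded and supported in $\overline{\Omega_\delta}$. The same is true of $\bar u\cdot\nabla w_b+w_b\cdot\nabla\bar u$, because $|\bar u\cdot\nabla d|\le Cd$. Since $\partial_t(\delta\nabla^\perp g)$ is a gradient, we obtain

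$$
\partial_tw+\operatorname{div}(\bar u\otimes w+w\otimes\bar u+\theta\sigma)=f+\nabla q,\qquad f\in H,\quad\|f\|\le C\delta^{1/2}.
$$

Let $z=\int_{t_0}^tf$. Then $\|z\|\le C(t-t_0)\delta^{1/2}=o(\delta)$. Set

$$
v=\bar u-\theta(w-z),\qquad M=\bar u\otimes\bar u-\theta(\bar u\otimes w+w\otimes\bar u)-\theta^2\sigma,
$$

and take $(v,M)=(\bar u,\bar u\otimes\bar u)$ for $t\le t_0$. Then $v$ is continuous in $H$, and $\partial_tv+\operatorname{div}M$ is a gradient. Moreover,

$$
M-v\otimes v=-\theta^2\sigma-\theta^2(w-z)\otimes(w-z)-\theta(\bar u\otimes z+z\otimes\bar u).
$$

Put $E_0=\|\bar u(0)\|^2$. By (3.4),

$$
\mathcal H(t)\le E_0-2\theta m\delta+C\theta^2\delta+o(\delta).
$$

Fix $\theta$ small. Then there are $c>0$ and $t_1\in(t_0,T)$ such that $\mathcal H(t)\le E_0-2c(t-t_0)$ on $[t_0,t_1]$.

To continue up to time $T$, choose $v_1\in\mathcal V$ close to $v(t_1)$ in $L^2$. Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le(t_0+t_1)/2$ and $\zeta(t_1)=1$. Add $\zeta\,(v_1-v(t_1))$ to $v$, and add $-\zeta'\,\mathcal I(v_1-v(t_1))$ to $M$. If $v_1$ is close enough, we still have $\mathcal H\le E_0-c(t-t_0)$ on $[t_0,t_1]$.

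For $t\ge t_1$, let $v$ be the global classical Euler solution with datum $v_1$, which conserves energy [11], and let $M=v\otimes v$. Then $(v,E)$ is a subsolution on $[0,T]$, with

$$
E(t)=E_0-c\,\big(\min\{t,t_1\}-t_0\big)_+.
$$

For $t>t_0$ we have $\|v(t)\|^2<E_0=\|\bar u(t)\|^2$, so $v(t)\ne\bar u(t)$.

Apply Theorem 1(a) to $(v,E)$. The initial data converge weakly to $\bar u(0)$, their norms converge to $\|\bar u(0)\|$, and $\alpha\|\nabla u^{\alpha,\nu}(0)\|\to0$. So (1.4) holds. By (3.2),

$$
2\nu\int_0^T\|\nabla u^{\alpha,\nu}\|^2dt\ge c(t_1-t_0)\big(1-\exp(-2\kappa(T-t_1))\big)+o(1).
$$

This gives (3.3) when $\liminf\kappa>0$.

Finally, $v$ is also a subsolution with the constant energy $E_0$. For that choice, Theorem 1(a) gives solutions which satisfy (1.4) and have the same weak limit. Their dissipation tends to zero by (3.2). $\square$

We close with some comments. For energy solutions, the behavior of (1.1) changes when $\alpha$ reaches Kato's scale $\nu$, up to a factor $\alpha^{o(1)}$. Above that scale every subsolution is attained. At or below it, a smooth Euler flow can be lost only through dissipation in Kato's layer. By Theorem 2(a), the failure in Theorem 3 requires slip at the wall, and low regularity alone does not produce it. Extending our solutions trivially in a third variable gives the same failure in $\Omega\times\mathbb T$.

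Three questions are not answered here. The first is whether Theorem 1 holds for all $\nu=o(\alpha)$; our proof loses a constant factor at each of its $k$ laminations. The second is whether convergence can fail when $\alpha=\mathcal O(\nu)$, a range whose endpoint $\alpha=0$ is the Navier–Stokes problem. The third is whether (3.3) can be realized by smooth solutions satisfying (1.4) when $\nu\gg\alpha^2$. For the derivation of the model and its thermodynamic basis we refer to [10].
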